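\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\los}{los}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Coifman--Rochberg decomposition for $JN_p$]{Coifman--Rochberg decomposition for the John--Nirenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the question whether every function in the John--Nirenberg space $JN_p$ is a difference of two functions in the lower John--Nirenberg space $LJN_p$, in analogy with the theorem of Coifman and Rochberg for BMO. For all $1<p<\infty$, we show that this is true on the real line and false in every dimension $n\geq2$. In higher dimensions the differences are not even dense in $JN_p$, and this remains so if lower oscillations are tested only on well separated cubes. The positive result is based on a Calder\'on--Zygmund decomposition in a grid adapted to the function, and the negative result on a Cantor-type construction. The dyadic version of the decomposition holds in all dimensions.
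\end{abstract}

\maketitle

\section{Introduction}

Two function spaces go back to the paper~\cite{JN} of John and Nirenberg. One is BMO, in which the mean oscillation is bounded on each cube. The other is $JN_p$ with $1<p<\infty$, in which the $p$th powers of the mean oscillations are summed over disjoint cubes. On a cube, $JN_p$ lies between $L^p$ and weak $L^p$. The first function in $JN_p\setminus L^p$ was constructed in~\cite{DHKY}, where a predual of $JN_p$ was also identified. For further examples and duality results, see~\cite{Takala,Shaabani}.

A basic structure theorem for BMO is due to Coifman and Rochberg~\cite{CR}. A function has bounded lower oscillation (BLO) if its average over a cube exceeds its essential infimum on that cube by at most a constant. Their theorem states that in every dimension each BMO function is a difference of two BLO functions. This is the additive counterpart of the factorization of Muckenhoupt weights~\cite{Jones}. Up to bounded terms, BLO functions are generated by maximal functions; see~\cite{CR,Bennett}.

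Recently, Dafni, Gibara and Takala~\cite{DGT} introduced the lower John--Nirenberg space $LJN_p$, which is related to $JN_p$ as BLO is to BMO. They showed that it lies strictly between the nonnegative $L^p$ functions and $JN_p$. Strengthening a result of~\cite{KM}, they proved that the dyadic maximal operator maps dyadic $JN_p$ to dyadic $LJN_p$. They also showed that the Hardy--Littlewood maximal operator does not map $JN_p$, or even $LJN_p$, to $JN_p$. Thus the usual source of functions with small lower oscillation is not available. This raises the question whether the Coifman--Rochberg theorem extends to $JN_p$, that is, whether
\[
JN_p=LJN_p-LJN_p .
\]
To our knowledge, this has not been decided in any dimension.

We answer the question for all $p$ and $n$. The identity holds on every interval of the real line, with control of the norms (Theorem~\ref{thm:line}). It fails in every open subset of $\R^n$ with $n\geq2$, where the right-hand side is not even dense in $JN_p$ (Theorem~\ref{thm:fail}). The failure does not depend on the details of the definition. It persists if cubes are replaced by balls, or if the cubes in the definition of $LJN_p$ are required to have disjoint dilates by an arbitrarily large factor. In contrast, the dyadic identity holds in every dimension (Theorem~\ref{thm:dyadic}).

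The positive results are proven in Section~4. They use stopping times of the kind applied to BMO by Carleson~\cite{Carleson} and by Garnett and Jones~\cite{GJ}; see also~\cite{Lerner}. The difficulty in the nondyadic case is that ordinary bump functions oscillate at places where the given function is constant, and the $JN_p$ norm adds up all such errors. We avoid this by using the $JN_p$ variation of the function as a new coordinate, as is classical for functions of bounded $p$-variation~\cite{CG}. Both the Calder\'on--Zygmund decomposition (Lemma~\ref{lem:CZ}) and the bump functions (Lemma~\ref{lem:u}) are constructed in this coordinate.

Section~5 contains the counterexample. Its building block is an interface between two regions, each of which sends a thin finger into the other. A function can jump across such an interface only at a large cost in lower oscillation (Lemma~\ref{lem:alternative}). We iterate the block by placing each generation next to the jumps of the previous one, which is the principle behind the example in~\cite{DHKY}. The $JN_p$ condition is verified by dominating the oscillations with a finite measure; compare~\cite{Csornyei,Shaabani}.

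\section{Preliminaries}

Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $\Omega\subset\R^n$ is a nonempty open set. The letter $C$ denotes a constant that depends only on $n$ and $p$, unless stated otherwise. Cubes are compact and have sides parallel to the coordinate axes. The cube $\tau Q$ has the same center as $Q$ and $\tau$ times its side length. Two sets overlap if their intersection has positive Lebesgue measure. Distances are taken in the maximum norm. For a set $E$ with $0<|E|<\infty$, we write
\[
f_E=\frac1{|E|}\int_E f\,dx
\qquad\text{and}\qquad
\osc(f,E)=\frac1{|E|}\int_E|f-f_E|\,dx .
\]
Recall that $\int_E|f-f_E|\,dx\leq2\int_E|f-c|\,dx$ for every $c\in\R$.

\begin{definition}
A function $f\in L^1_{\mathrm{loc}}(\Omega)$ belongs to $JN_p(\Omega)$ if
\[
\norm{f}_{JN_p(\Omega)}^p=\sup\sum_i|Q_i|\osc(f,Q_i)^p<\infty ,
\]
where the supremum runs over all countable families of nonoverlapping cubes $Q_i\subset\Omega$. If $Q_0$ is a cube, $f\in L^1(Q_0)$ and only dyadic subcubes of $Q_0$ are allowed, we obtain the space $JN_p^d(Q_0)$.
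\end{definition}

The following weak type estimate is~\cite[Lemma~3]{JN}.

\begin{lemma}\label{lem:JN}
If $f\in JN_p(\Omega)$, $Q\subset\Omega$ is a cube and $\lambda>0$, then
\[
|\{x\in Q:|f(x)-f_Q|>\lambda\}|\leq C\lambda^{-p}\norm{f}_{JN_p(\Omega)}^p .
\]
\end{lemma}

We also use the 5-covering theorem, for which we refer to~\cite[Theorem~1.2]{Heinonen}.

\begin{lemma}\label{lem:5r}
Every family of cubes with bounded side lengths has a subfamily of pairwise disjoint cubes $Q_i$ such that the cubes $5Q_i$ cover the union of the family.
\end{lemma}

The last lemma of this section is elementary.

\begin{lemma}\label{lem:sum}
Let $\kappa>1$, and let $(\lambda_k)$ be a one-sided or two-sided sequence of positive numbers with $\lambda_{k+1}\geq\kappa\lambda_k$. Then for all $a,b\geq0$ we have
\[
\sum_k\lambda_k\min\{a,\lambda_k^{-p}b\}\leq C(p,\kappa)\,b^{1/p}a^{1/p'} .
\]
\end{lemma}

\begin{proof}
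We may assume that $a,b>0$. Estimate the terms with $\lambda_k\leq(b/a)^{1/p}$ by $\lambda_ka$ and the others by $\lambda_k^{1-p}b$, and sum the two geometric series.
\end{proof}

\section{Definition and properties of $LJN_p$}

The lower oscillation of $f$ on a cube $Q$ is
\[
\los(f,Q)=f_Q-\essinf_Qf .
\]
The case $\tau=1$ of the next definition is from~\cite{DGT}.

\begin{definition}
Let $\tau\geq1$. A function $f\in L^1_{\mathrm{loc}}(\Omega)$ belongs to $LJN_{p,\tau}(\Omega)$ if
\[
\norm{f}_{LJN_{p,\tau}(\Omega)}^p=\sup\sum_i|Q_i|\los(f,Q_i)^p<\infty ,
\]
where the supremum runs over all countable families of cubes $Q_i$ such that the cubes $\tau Q_i$ are nonoverlapping and contained in $\Omega$. We write $LJN_p=LJN_{p,1}$. The class $LJN_p^d(Q_0)$ is defined with nonoverlapping dyadic subcubes of $Q_0$.
\end{definition}

These classes are convex cones, and they grow with $\tau$. Since $\osc(f,Q)\leq2\los(f,Q)$, we have $\norm{f}_{JN_p(\Omega)}\leq2\norm{f}_{LJN_p(\Omega)}$. For every $E\subset Q$ of positive measure, it holds that
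\begin{equation}\label{eq:subset}
0\leq f_E-\essinf_Qf\leq\frac{|Q|}{|E|}\los(f,Q) .
\end{equation}

\begin{remark}
For every cube $Q$ there is a Euclidean ball $B$ with $Q\subset B\subset\sqrt n\,Q$, and $\los(f,Q)$ is at most $n^{n/2}$ times the lower oscillation of $f$ on $B$. Hence the class defined with disjoint balls is contained in $LJN_{p,\sqrt n}(\Omega)$. The same argument applies, with another value of $\tau$, to homothetic copies of any convex body.
\end{remark}

We will obtain decompositions from the following criterion.

\begin{lemma}\label{lem:criterion}
Let $f,u\in L^1(Q)$, $\omega\geq0$ and $C_0\geq1$. Assume that $u=u_1+u_2$ on $Q$, where $u_2\geq0$ and
\begin{enumerate}
\item[(i)] $|u_1(x)-u_1(y)|\leq C_0\omega$ for almost all $x,y\in Q$,
\item[(ii)] $(u_2)_Q\leq C_0\omega$,
\item[(iii)] $|f-f_Q|\leq C_0(\omega+u_2)$ almost everywhere in $Q$.
\end{enumerate}
Then $h=C_0u$ and $g=f+h$ satisfy $\los(g,Q)+\los(h,Q)\leq5C_0^2\omega$.
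\end{lemma}

\begin{proof}
Let $m=C_0\essinf_Qu_1$. Then $h\geq m$ almost everywhere in $Q$, and $h_Q\leq m+2C_0^2\omega$ by (i) and (ii). By (iii), we have $g\geq f_Q+m-C_0\omega$ almost everywhere in $Q$, whereas $g_Q\leq f_Q+m+2C_0^2\omega$.
\end{proof}

The next lemma reduces the one-dimensional problem to bounded intervals.

\begin{lemma}\label{lem:exhaust}
Let $\Omega\subset\R$ be the union of an increasing sequence of open intervals $\Omega_j$. Assume that $f=g_j-h_j$ on $\Omega_j$, where $\norm{g_j}_{LJN_p(\Omega_j)}\leq B$ and $\norm{h_j}_{LJN_p(\Omega_j)}\leq B$. Then $f=g-h$ on $\Omega$ with $\norm{g}_{LJN_p(\Omega)}\leq B$ and $\norm{h}_{LJN_p(\Omega)}\leq B$.
\end{lemma}

\begin{proof}
After subtracting the same constant from $g_j$ and $h_j$, we may assume that every $h_j$ has average zero on a fixed compact subinterval of $\Omega_1$. Let $1<q<p$. By Lemma~\ref{lem:JN}, for each compact interval $I\subset\Omega$ the functions $h_j$ with $I\subset\Omega_j$ are bounded in $L^q(I)$. A diagonal subsequence converges weakly in every $L^q(I)$ to a function $h$. Put $g=f+h$. We have
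\[
\los(h,I)=\sup\{h_I-h_E:E\subset I,\ |E|>0\},
\]
so the lower oscillation is lower semicontinuous under this convergence. The same holds for $g$, and the claim follows by considering finite families of intervals.
\end{proof}

\section{Coifman--Rochberg decomposition on the real line}

The proof of the decomposition requires four lemmas. In all of them, $\Omega=(\alpha,\beta)$ is a bounded interval and $\norm{f}_{JN_p(\Omega)}^p=\frac12$. We define
\[
\psi(x)=\norm{f}_{JN_p((\alpha,x))}^p+\frac{x-\alpha}{2|\Omega|},\qquad x\in\Omega .
\]
The function $\psi:\Omega\to(0,1)$ is strictly increasing. We do not need it to be continuous. For an interval $I\subset\Omega$, we denote $d(I)=\diam\psi(I)$.

\begin{lemma}\label{lem:control}
Let $J\subset I\subset\Omega$ be intervals of positive length, not necessarily compact. Then $f\in L^1(I)$,
\[
\osc(f,I)\leq\Big(\frac{d(I)}{|I|}\Big)^{1/p}
\qquad\text{and}\qquad
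|f_J-f_I|\leq c_0\Big(\frac{d(I)}{|J|}\Big)^{1/p},
\]
where $c_0=2/(1-2^{-1/p})$.
\end{lemma}

\begin{proof}
First let $I=[a,b]$ and $a<b'<b$. We may add $[a,b']$ to any family of nonoverlapping intervals in $(\alpha,a)$. This gives $(b'-a)\osc(f,[a,b'])^p\leq\psi(b)-\psi(a)$, and the first inequality follows as $b'\to b$. A general interval $I$ is an increasing union of compact intervals $I_k$. The integrals $\int_{I_k}|f-f_{I_k}|\,dx$ are bounded, and hence so are the numbers $f_{I_k}-f_{I_1}$. Thus $f\in L^1(I)$, and we may pass to the limit.

For the second inequality, choose intervals $J=J_0\subset\dots\subset J_N=I$ with $|J_k|=2^k|J|$ for $k<N$ and $|J_N|\leq2|J_{N-1}|$. Then
\[
|f_J-f_I|\leq2\sum_{k=0}^{N-1}\osc(f,J_{k+1})\leq2\sum_{k=0}^{\infty}\Big(\frac{d(I)}{2^k|J|}\Big)^{1/p}. \qedhere
\]
\end{proof}

We now pull back the dyadic grid by $\psi$. Let $\mathcal D$ be the family of half-open dyadic intervals $D\subset[0,1)$ with $|\psi^{-1}(D)|>0$. It contains the dyadic ancestors in $[0,1)$ of its members. Let $3D$ be the closed interval with the same center as $D$ and three times its length. For $D\in\mathcal D$, we denote
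\[
D^*=\psi^{-1}(3D),\qquad a_D=f_{D^*},\qquad \omega_D=\Big(\frac{|D|}{|D^*|}\Big)^{1/p}
\]
and
\[
W(D)=\omega_D|D^*|=\omega_D^{1-p}|D|=|D|^{1/p}|D^*|^{1/p'} .
\]
The set $D^*$ is an interval with $0<|D^*|\leq6|\Omega||D|$ and $d(D^*)\leq3|D|$. By Lemma~\ref{lem:control}, we have
\begin{equation}\label{eq:oscD}
\int_{D^*}|f-a_D|\,dx\leq3W(D) .
\end{equation}
If $\widehat D$ is the dyadic parent of $D$, then $D^*\subset\widehat D^*$. Together with Lemma~\ref{lem:control}, this implies
\begin{equation}\label{eq:parent}
\omega_{\widehat D}\leq2\omega_D
\qquad\text{and}\qquad
|a_D-a_{\widehat D}|\leq6c_0\omega_D .
\end{equation}

The intervals $D^*$ may overlap heavily even if the intervals $D$ are disjoint. The next lemma deals with this.

\begin{lemma}\label{lem:cover}
Let $\mathcal F\subset\mathcal D$ be a family of pairwise disjoint intervals.
\begin{enumerate}
\item[(i)] There is $\mathcal G\subset\mathcal F$ such that the intervals $D^*$, $D\in\mathcal G$, are pairwise disjoint and
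\[
\sum_{D\in\mathcal F}|D|\leq15\sum_{D\in\mathcal G}\omega_D^p|D^*| .
\]
\item[(ii)] If $\sum_{D\in\mathcal F}|D|\leq b$ and all $D^*$, $D\in\mathcal F$, lie in an interval $I$, then
\[
\sum_{D\in\mathcal F}W(D)\leq Cb^{1/p}|I|^{1/p'} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:5r} to the intervals $3D$ and recall that $|D|=\omega_D^p|D^*|$.

(ii) Let $\mathcal F_j=\{D\in\mathcal F:2^j\leq\omega_D<2^{j+1}\}$ for $j\in\mathbb Z$. By (i), the total length of $\mathcal F_j$ is at most $15\cdot2^{(j+1)p}|I|$. It is also at most $b$. Hence
\[
\sum_{D\in\mathcal F}W(D)\leq\sum_j2^{j(1-p)}\sum_{D\in\mathcal F_j}|D|\leq C\sum_j2^j\min\{|I|,2^{-jp}b\},
\]
and Lemma~\ref{lem:sum} applies.
\end{proof}

Let $M,L>1$. For $S\in\mathcal D$, let $\ch(S)$ be the family of maximal intervals $D\in\mathcal D$, $D\subset S$, that satisfy at least one of the conditions
\begin{equation}\label{eq:stop}
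\omega_D>M\omega_S,\qquad \omega_D<\omega_S/M,\qquad |a_D-a_S|>L\omega_S .
\end{equation}
Note that $S\notin\ch(S)$. Let $\mathcal S$ be the smallest family that contains $[0,1)$ and contains $\ch(S)$ for each of its members $S$. This is our Calder\'on--Zygmund decomposition, and it satisfies the following packing condition.

\begin{lemma}\label{lem:CZ}
There are $M$ and $L$, depending only on $p$, such that for every $S\in\mathcal S$ we have
\[
\sum_{S'\in\mathcal S,\ S'\subset S}W(S')\leq2W(S) .
\]
\end{lemma}

\begin{proof}
By iteration, it is enough to show that $\sum_{D\in\ch(S)}W(D)\leq\frac12W(S)$. Let $\mathcal F_1$ and $\mathcal F_2$ consist of those $D\in\ch(S)$ that satisfy the first and the second condition in~\eqref{eq:stop}, respectively. Let $\mathcal F_3$ consist of the remaining ones. First, we have
\[
\sum_{D\in\mathcal F_1}W(D)\leq(M\omega_S)^{1-p}|S|=M^{1-p}W(S) .
\]

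Since $D^*\subset S^*$ for $D\in\ch(S)$, Lemma~\ref{lem:cover}~(i) gives
\[
\sum_{D\in\mathcal F_2}|D|\leq15(\omega_S/M)^p|S^*|=15M^{-p}|S| .
\]
The parent of an interval $D\in\ch(S)$ satisfies none of the conditions~\eqref{eq:stop}. Thus $\omega_D\geq\omega_S/(2M)$ by~\eqref{eq:parent}, and
\[
\sum_{D\in\mathcal F_2}W(D)\leq15\cdot2^{p-1}M^{-1}W(S) .
\]

For $D\in\mathcal F_3$, we have $\omega_S/M\leq\omega_D\leq M\omega_S$ and $L\omega_S|D^*|\leq\int_{D^*}|f-a_S|\,dx$. Lemma~\ref{lem:cover}~(i) and~\eqref{eq:oscD} imply that
\[
\sum_{D\in\mathcal F_3}|D|\leq\frac{15(M\omega_S)^p}{L\omega_S}\int_{S^*}|f-a_S|\,dx\leq\frac{45M^p}{L}|S| .
\]
Therefore $\sum_{D\in\mathcal F_3}W(D)\leq45M^{2p-1}L^{-1}W(S)$. The proof is completed by choosing first $M$ and then $L$ large enough.
\end{proof}

We fix these $M$ and $L$ and define
\[
\varphi_S(x)=\max\Big\{0,\,1-\frac{2\dist(\psi(x),S)}{|S|}\Big\}
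\qquad\text{and}\qquad
u=\sum_{S\in\mathcal S}\omega_S\varphi_S .
\]
We have $0\leq\varphi_S\leq\chi_{S^*}$, so that $u\in L^1(\Omega)$ by Lemma~\ref{lem:CZ}.

\begin{lemma}\label{lem:u}
Let $I\subset\Omega$ be a compact interval, $d=d(I)$ and $\omega=(d/|I|)^{1/p}$. Then
\[
u_1=\sum_{S\in\mathcal S,\ |S|\geq2d}\omega_S\varphi_S
\qquad\text{and}\qquad
u_2=\sum_{S\in\mathcal S,\ |S|<2d}\omega_S\varphi_S
\]
satisfy the assumptions of Lemma~\ref{lem:criterion} on $I$, with $C_0$ depending only on $p$.
\end{lemma}

\begin{proof}
(i) Assume that $|S|\geq2d$ and that $\varphi_S$ does not vanish identically on $I$. Then $\psi(I)\subset3S$. There are at most four such intervals $S$ of each length, and they satisfy $I\subset S^*$. For $x,y\in I$, it follows that
\[
\omega_S|\varphi_S(x)-\varphi_S(y)|\leq\Big(\frac{|S|}{|I|}\Big)^{1/p}\frac{2d}{|S|}=2\omega\Big(\frac d{|S|}\Big)^{1/p'} .
\]
Summing over the dyadic lengths $|S|\geq2d$, we get $|u_1(x)-u_1(y)|\leq C\omega$.

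(ii) We have $\int_Iu_2\,dx\leq\sum\omega_S|S^*\cap I|$, where the sum is over those $S\in\mathcal S$ for which $|S|<2d$ and $S^*$ meets $I$. If $S^*\not\subset I$, then $S^*$ contains an endpoint of $I$. There are at most eight such intervals $S$ of each length, and $\omega_S|S^*\cap I|\leq|S|^{1/p}|I|^{1/p'}$. Their total contribution is thus at most $Cd^{1/p}|I|^{1/p'}$.

Let $\mathcal F$ be the family of maximal intervals among those with $|S|<2d$ and $S^*\subset I$. Each of them meets $\psi(I)$, so their total length is at most $5d$. By Lemma~\ref{lem:CZ} and Lemma~\ref{lem:cover}~(ii), the intervals with $S^*\subset I$ contribute at most
\[
2\sum_{S\in\mathcal F}W(S)\leq Cd^{1/p}|I|^{1/p'} .
\]
Hence $(u_2)_I\leq C\omega$.

(iii) Almost every $x\in I$ is a Lebesgue point of $f$ such that all dyadic subintervals of $[0,1)$ containing $\psi(x)$ belong to $\mathcal D$. Fix such a point. As $D$ shrinks to $\psi(x)$, the intervals $D^*$ shrink to $x$, and so $a_D\to f(x)$.

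Let $D_0\in\mathcal D$ contain $\psi(x)$ and satisfy $d\leq|D_0|<2d$. Then $I\subset D_0^*$. Thus $\omega_{D_0}\leq2\omega$, and $|f_I-a_{D_0}|\leq6c_0\omega$ by Lemma~\ref{lem:control}. Let $S_0$ be the smallest member of $\mathcal S$ that contains $D_0$. Then $D_0$ satisfies none of the conditions~\eqref{eq:stop} with $S=S_0$, and therefore
\begin{equation}\label{eq:top}
\omega_{S_0}\leq2M\omega
\qquad\text{and}\qquad
|f_I-a_{S_0}|\leq6c_0\omega+L\omega_{S_0}\leq C\omega .
\end{equation}

Let $S_0\supsetneq S_1\supsetneq\cdots$ be all the members of $\mathcal S$ that lie in $S_0$ and contain $\psi(x)$. For $j\geq1$, we have $S_j\in\ch(S_{j-1})$, $S_j\subset D_0$ and $\varphi_{S_j}(x)=1$. In particular, $\sum_{j\geq1}\omega_{S_j}\leq u_2(x)$. The maximality of $S_j$ and~\eqref{eq:parent} give
\[
|a_{S_j}-a_{S_{j-1}}|\leq L\omega_{S_{j-1}}+6c_0\omega_{S_j} .
\]
If the sequence is infinite, then $a_{S_j}\to f(x)$. If it ends with $S_N$, then $|a_D-a_{S_N}|\leq L\omega_{S_N}$ for all dyadic $D\subset S_N$ containing $\psi(x)$, and thus $|f(x)-a_{S_N}|\leq L\omega_{S_N}$. In both cases, we obtain
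\[
|f(x)-a_{S_0}|\leq(L+6c_0)\big(\omega_{S_0}+u_2(x)\big) .
\]
Together with~\eqref{eq:top}, this shows that $|f(x)-f_I|\leq C(\omega+u_2(x))$.
\end{proof}

We are ready for the first main result.

\begin{theorem}\label{thm:line}
Let $\Omega\subset\R$ be an open interval, bounded or not. Every $f\in JN_p(\Omega)$ can be written as $f=g-h$, where
\[
\norm{g}_{LJN_p(\Omega)}+\norm{h}_{LJN_p(\Omega)}\leq C\norm{f}_{JN_p(\Omega)}
\]
and $C$ depends only on $p$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:exhaust}, we may assume that $\Omega$ is bounded. If $\norm{f}_{JN_p(\Omega)}=0$, then $f$ is constant and we take $h=0$. Otherwise, we normalize so that $\norm{f}_{JN_p(\Omega)}^p=\frac12$, and let $h=C_0u$ and $g=f+h$. If the intervals $I_i=[a_i,b_i]\subset\Omega$ do not overlap, then Lemma~\ref{lem:criterion} and Lemma~\ref{lem:u} give
\[
\sum_i|I_i|\big(\los(g,I_i)+\los(h,I_i)\big)^p\leq C\sum_i\big(\psi(b_i)-\psi(a_i)\big)\leq C . \qedhere
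\]
\end{proof}

In the dyadic setting, characteristic functions can be used in place of the functions $\varphi_S$. No change of coordinates is needed, and the argument works in every dimension.

\begin{theorem}\label{thm:dyadic}
Let $Q_0\subset\R^n$ be a cube, $n\geq1$. Every $f\in JN_p^d(Q_0)$ can be written as $f=g-h$, where
\[
\norm{g}_{LJN_p^d(Q_0)}+\norm{h}_{LJN_p^d(Q_0)}\leq C\norm{f}_{JN_p^d(Q_0)} .
\]
\end{theorem}

\begin{proof}
We may assume that $\norm{f}_{JN_p^d(Q_0)}=1$. For a dyadic cube $D\subset Q_0$, we now let
\[
m(D)=\norm{f}_{JN_p^d(D)}^p+\frac{|D|}{|Q_0|},\qquad
\omega_D=\Big(\frac{m(D)}{|D|}\Big)^{1/p},\qquad a_D=f_D,
\]
and $W(D)=\omega_D|D|=\omega_D^{1-p}m(D)$. Then $\osc(f,D)\leq\omega_D$, and $\sum_im(D_i)\leq m(D)$ for nonoverlapping dyadic cubes $D_i\subset D$. Define $\ch(S)$ by~\eqref{eq:stop} and generate $\mathcal S$ from $Q_0$. Split $\ch(S)$ into three families as in Lemma~\ref{lem:CZ}. The third family has total volume at most $|S|/L$, and so
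\[
\sum_{D\in\ch(S)}W(D)\leq\big(M^{1-p}+M^{-1}+ML^{-1}\big)W(S)\leq\tfrac12W(S)
\]
for suitable $M$ and $L$. By maximality, we have $|f_D-f_S|\leq(L+2^nM)\omega_S$ for $D\in\ch(S)$. Moreover, $|f-f_S|\leq L\omega_S$ almost everywhere in the part of $S$ not covered by $\ch(S)$.

Let $u=\sum_{S\in\mathcal S}\omega_S\chi_S$. Given a dyadic cube $Q$, let $u_2$ be the sum of the terms with $S\subsetneq Q$. Then $u-u_2$ is constant almost everywhere in $Q$. Summing over the maximal cubes $S\in\mathcal S$ with $S\subsetneq Q$ and using H\"older's inequality, we get
\[
\int_Qu_2\,dx\leq2\sum_Sm(S)^{1/p}|S|^{1/p'}\leq2\omega_Q|Q| .
\]
The smallest $S_0\in\mathcal S$ containing $Q$ satisfies $\omega_{S_0}\leq M\omega_Q$ and $|f_Q-f_{S_0}|\leq L\omega_{S_0}$. Telescoping as in Lemma~\ref{lem:u}, we obtain $|f-f_Q|\leq C(\omega_Q+u_2)$ almost everywhere in $Q$. Thus Lemma~\ref{lem:criterion} applies with $\omega=\omega_Q$. The claim follows, since $\sum_i|Q_i|\omega_{Q_i}^p\leq m(Q_0)=2$ for nonoverlapping dyadic cubes $Q_i$.
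\end{proof}

\section{Failure of the decomposition in higher dimensions}

In this section $n\geq2$. We begin with the building block. Let $P_0=[-4,4]^n$ and $t=1/m$, where $m\geq10$ is an integer. Define the odd function
\[
\phi=2\chi_{[1-t,1+t]}-2\chi_{[-1-t,-1+t]} .
\]
Let $A=A(t)$ be the closure of
\[
\{x\in[-3,3]^n:x_1<\phi(x_2)\} .
\]
Thus $A$ is the left half of $[-3,3]^n$, with one finger of width $2t$ added and another one removed. We cover the boundary of $A$ by the set $K=K(t)$, which is the closure of the union of
\begin{align*}
K_1&=[-3-t^2,3+t^2]^n\setminus(-3+t^2,3-t^2)^n,\\
K_2&=\{x\in[-3,3]^n:|x_1-\phi(x_2)|\leq t^2\},\\
K_3&=\{x\in[-3,3]^n:0\leq x_1\leq2,\ t-t^3\leq|x_2-1|\leq t+t^3\}
\end{align*}
and $-K_3$. The sets $A$ and $K$ are unions of cubes of the grid with vertices $t^3\mathbb Z^n$. Moreover, $K=-K\subset[-\frac72,\frac72]^n$.

Let $z=(1,1,0,\dots,0)$, and let $Z$ be the union of the two cubes with side length $1$ and centers $z$ and $-z$. The set $K$ is much thinner in $Z$ than on average. More precisely, we have
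\begin{equation}\label{eq:K}
t^2\leq|K|\leq Ct^2
\qquad\text{and}\qquad
|K\cap Z|=8t^3\leq8t|K| .
\end{equation}
Nevertheless, the normalized Lebesgue measure on $K$ controls the mean oscillation of $\chi_A$, uniformly in $t$.

\begin{lemma}\label{lem:block}
For every cube $Q\subset\R^n$, it holds that
\[
|Q|\osc(\chi_A,Q)\leq C\frac{|K\cap Q|}{|K|} .
\]
\end{lemma}

\begin{proof}
Consider lines parallel to a coordinate axis, and discard a null set of them. If the line is not parallel to the $x_2$-axis, then its intersection with $A$ is empty or a single interval of length at most $6$. If it is parallel to the $x_2$-axis, then the intersection is empty or is given by
\[
[-3,3],\qquad[-3,3]\setminus(-1-t,-1+t)\qquad\text{or}\qquad[1-t,1+t] .
\]
These three cases correspond to $-3<x_1<-2$, $-2<x_1<0$ and $0<x_1<2$. Hence, on each line, $\chi_A$ is a sum of at most two terms $\pm\chi_E$. Here $E$ is an interval, and $K$ contains all points of the line within distance $t^2|E|/6$ of the endpoints of $E$.

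Let $J$ be a segment of the line. If $J$ contains no endpoint of $E$, then $\chi_E$ is constant on $J$. Otherwise, in terms of the one-dimensional measure, we have
\[
|J\cap E|\leq6t^{-2}\min\{|J|,t^2|E|/6\}\leq6t^{-2}|J\cap K| .
\]
It follows that $|J|\osc(\chi_A,J)\leq24t^{-2}|J\cap K|$.

Let $\Pi_i$ be the operator that averages a function on $Q$ in the $i$th variable. These operators are contractions of $L^1(Q)$, and their product is the average over $Q$. By telescoping and Fubini's theorem, we get
\[
|Q|\osc(\chi_A,Q)\leq\sum_{i=1}^n\int_Q|\chi_A-\Pi_i\chi_A|\,dx\leq24nt^{-2}|K\cap Q| .
\]
The claim follows from~\eqref{eq:K}.
\end{proof}

Lower oscillations behave differently, because the essential infimum detects a finger no matter how thin it is.

\begin{lemma}\label{lem:alternative}
Let $\tau\geq1$ be an integer, $t\leq1/(16\tau)$ and $\lambda>0$. Let $g,h,r\in L^1(P_0)$ be such that $g-h+r-\lambda\chi_A$ is constant almost everywhere in $P_0\setminus K$. Denote $\Lambda(Q)=\los(g,Q)+\los(h,Q)$. Then at least one of the following holds, where $c>0$ depends only on $n$, $p$ and $\tau$.
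\begin{enumerate}
\item[(a)] $|P_0|\osc(r,P_0)^p\geq c\lambda^p|P_0|$.
\item[(b)] There is a cube $Q$ with $\tau Q\subset P_0\setminus K$ and $|Q|\Lambda(Q)^p\geq ct^{n(p+1)}\lambda^p|P_0|$.
\item[(c)] There is a cube $Q$ with $\tau Q\subset Z$ and $|Q|\Lambda(Q)^p\geq c\lambda^p|P_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the two overlapping boxes
\begin{align*}
B_1&=[-\tfrac32,-\tfrac12]\times[-1+2t,\tfrac32]\times[-\tfrac12,\tfrac12]^{n-2},\\
B_2&=[-\tfrac32,\tfrac32]\times[1-\tfrac t2,1+\tfrac t2]\times[-\tfrac12,\tfrac12]^{n-2},
\end{align*}
and let $U^+=B_1\cup B_2$ and $U^-=-U^+$. The $t/4$-neighborhood of $U^+$ lies in $A\setminus K$, and that of $U^-$ lies in $P_0\setminus(A\cup K)$.

Let $s=t/(16\tau)$. The sets $U^\pm$ are unions of cubes $G$ of the grid with vertices $s\mathbb Z^n$, and these cubes satisfy $3\tau G\subset P_0\setminus K$. If one of them satisfies
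\[
\Lambda(3G)>\frac\lambda8\Big(\frac s{24}\Big)^n,
\]
then (b) holds with $Q=3G$. Assume that this is not the case. If $G$ and $G'$ share a face, then $|g_G-g_{G'}|\leq3^n\los(g,3G)$ by~\eqref{eq:subset}, and similarly for $h$. Any two grid cubes in $U^+$ are joined in $U^+$ by at most $(8/s)^n$ such steps, and the same is true for $U^-$. Therefore
\begin{equation}\label{eq:flat}
|g_G-g_{G'}|\leq\frac\lambda8
\qquad\text{and}\qquad
|h_G-h_{G'}|\leq\frac\lambda8
\end{equation}
whenever $G$ and $G'$ both lie in $U^+$ or both lie in $U^-$.

Let $Q^+$ be the cube with center $-z$ and side length $1/(2\tau)$, and let $T^+=Q^+\cap B_1$. Put $Q^-=-Q^+$ and $T^-=-T^+$. Then $\tau Q^\pm\subset Z$. The set $T^\pm$ is a union of grid cubes in $U^\pm$, and $|T^\pm|\geq\frac14|Q^\pm|$ since $t\leq1/(16\tau)$. The cube $Q^+$ also contains the grid cube $G=-z+[0,s]^n$, which lies in $-B_2\subset U^-$. By~\eqref{eq:flat} and~\eqref{eq:subset}, we have
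\[
g_{T^+}-g_{T^-}\leq g_{T^+}-g_G+\frac\lambda8\leq g_{T^+}-\essinf_{Q^+}g+\frac\lambda8\leq4\los(g,Q^+)+\frac\lambda8 .
\]
By symmetry, we also have $h_{T^-}-h_{T^+}\leq4\los(h,Q^-)+\lambda/8$. The averages of $g-h+r$ over $T^+$ and $T^-$ differ by $\lambda$, and thus
\[
\tfrac34\lambda\leq4\Lambda(Q^+)+4\Lambda(Q^-)+|r_{T^+}-r_{T^-}| .
\]
The last term is at most $4(16\tau)^n\osc(r,P_0)$. Hence (a) or (c) holds.
\end{proof}

We iterate the building block with slowly shrinking fingers. For $k\geq0$, let
\[
t_k=\frac1{10+\lfloor\log(k+1)\rfloor}
\qquad\text{and}\qquad
\rho_k=2^{-k}t_k^3 .
\]
Then
\begin{equation}\label{eq:t}
t_k\to0
\qquad\text{and}\qquad
\sum_{k=0}^\infty t_k^{n(p+1)}=\infty .
\end{equation}
We define finite families $\mathcal P_k$ of congruent nonoverlapping cubes, starting from $\mathcal P_0=\{P_0\}$. For $P\in\mathcal P_k$, let $\Phi_P$ be the map $x\mapsto ax+b$, $a>0$, that takes $P_0$ onto $P$. We denote
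\[
A_P=\Phi_P(A(t_k)),\qquad K_P=\Phi_P(K(t_k)),\qquad Z_P=\Phi_P(Z) .
\]
Divide $K(t_k)$ into cubes of the grid with vertices $\rho_k\mathbb Z^n$. Their images under $\Phi_P$ are called the children of $P$, and $\mathcal P_{k+1}$ consists of the children of all $P\in\mathcal P_k$. Finally, let
\[
E_k=\bigcup_{P\in\mathcal P_k}P,\qquad A_k=\bigcup_{P\in\mathcal P_k}A_P,\qquad\lambda_k=|E_k|^{-1/p}
\]
and
\[
F=\sum_{k=0}^\infty\lambda_k\chi_{A_k} .
\]
We have $\lambda_{k+1}\geq(8/7)^{1/p}\lambda_k$. In particular, $\int F\,dx\leq\sum_k\lambda_k^{1-p}<\infty$. Note also that
\begin{equation}\label{eq:count}
\lambda_k^p|P|=\frac1{\#\mathcal P_k},\qquad P\in\mathcal P_k .
\end{equation}

\begin{lemma}\label{lem:F}
The function $F$ belongs to $JN_p(\R^n)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a weak limit point of the normalized Lebesgue measures on the sets $E_j$. The compact sets $K_P\subset\inte P$, $P\in\mathcal P_k$, are disjoint, and for $j>k$ they contain equal portions of $E_j$. Thus $\mu$ is a probability measure with
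\[
\mu(P)=\mu(\inte P)=\lambda_k^p|P|,\qquad P\in\mathcal P_k .
\]

Fix $k$, and write $A=A(t_k)$, $K=K(t_k)$ and $\rho=\rho_k$. Let $N$ be the closed $4\rho$-neighborhood of $\partial A$. Since $\partial A$ lies in $[-3,3]^n$ and in $2n+7$ hyperplanes, we have $|N|\leq C\rho$. For a cube $Q$, let $\theta(Q)$ be the proportion of the $\rho$-grid cubes of $K$ that are contained in $Q$. We claim that
\begin{equation}\label{eq:discrete}
|Q|\osc(\chi_A,Q)\leq2|Q\cap N|+C\theta(Q) .
\end{equation}

Let $\ell$ be the side length of $Q$. If $\ell\leq4\rho$, then either $\chi_A$ is constant on $Q$ or $Q\subset N$, and~\eqref{eq:discrete} holds. If $\ell>4\rho$, choose a cube $Q'\subset Q$ that is a union of grid cubes and has side length at least $\ell-2\rho$. Let $e\in\{0,1\}$ be a value that $\chi_A$ takes on at least half of $Q'$. By Lemma~\ref{lem:block}, we have
\[
|\{x\in Q':\chi_A(x)\neq e\}|\leq|Q'|\osc(\chi_A,Q')\leq C\theta(Q) .
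\]
Let $x\in Q\setminus N$ and $\chi_A(x)\neq e$. There is a grid cube $G\subset Q'$ with $\dist(x,G)\leq2\rho$. Then $x\in5G$, and $\chi_A\neq e$ on $G$ because $x\notin N$. Hence
\[
|\{x\in Q:\chi_A(x)\neq e\}|\leq|Q\cap N|+5^nC\theta(Q),
\]
which proves~\eqref{eq:discrete}.

For $P\in\mathcal P_k$, let $N_P=\Phi_P(N)$. Rescaling~\eqref{eq:discrete}, we see that every cube $Q$ satisfies
\[
|Q|\osc(\chi_{A_P},Q)\leq2|Q\cap N_P|+C\lambda_k^{-p}\mu(P\cap\inte Q) .
\]
The measure
\[
\nu=\mu+\sum_{k=0}^\infty\lambda_k^p\sum_{P\in\mathcal P_k}\chi_{N_P}\,dx
\]
has total mass at most $1+C\sum_k\rho_k\leq C$. Summing over $P\in\mathcal P_k$ and using the trivial bound $\osc(\chi_{A_k},Q)\leq1$, we obtain
\[
|Q|\osc(\chi_{A_k},Q)\leq C\min\{|Q|,\lambda_k^{-p}\nu(\inte Q)\} .
\]
We multiply by $\lambda_k$, sum over $k$ and apply Lemma~\ref{lem:sum}. This gives $|Q|\osc(F,Q)^p\leq C\nu(\inte Q)$ for every cube $Q$, and so $\norm{F}_{JN_p(\R^n)}\leq C$.
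\end{proof}

The second main result shows that $F$ cannot be approximated by differences, even in the larger classes $LJN_{p,\tau}$.

\begin{theorem}\label{thm:fail}
Let $n\geq2$ and let $\Omega\subset\R^n$ be a nonempty open set. There is a nonnegative function $f\in JN_p(\R^n)$, compactly supported in $\Omega$, with the following property. For every $\tau\geq1$ there is $\varepsilon>0$ such that
\[
\norm{f-(g-h)}_{JN_p(\Omega)}\geq\varepsilon
\]
for all $g,h\in LJN_{p,\tau}(\Omega)$.
\end{theorem}

\begin{proof}
After a translation and a dilation, we may assume that $P_0\subset\Omega$, and we take $f=F$. We may also assume that $\tau$ is an integer. Let $c$ be the constant in Lemma~\ref{lem:alternative} and $\varepsilon=(c/4)^{1/p}$. Suppose that $g,h\in LJN_{p,\tau}(\Omega)$ and that $r=F-g+h$ satisfies $\norm{r}_{JN_p(\Omega)}<\varepsilon$. Denote
\[
B=\big(\norm{g}_{LJN_{p,\tau}(\Omega)}+\norm{h}_{LJN_{p,\tau}(\Omega)}\big)^p .
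\]
By Minkowski's inequality, we have $\sum_i|Q_i|\Lambda(Q_i)^p\leq B$ whenever the cubes $\tau Q_i\subset P_0$ do not overlap.

Fix $k_0\geq1$ with $t_{k_0}\leq1/(16\tau)$, and let $P\in\mathcal P_k$ with $k\geq k_0$. For $j<k$, the function $\chi_{A_j}$ is constant almost everywhere in $P$, since $A(t_j)$ is a union of $\rho_j$-grid cubes. For $j>k$, it vanishes on $P\setminus K_P$. Thus $F-\lambda_k\chi_{A_P}$ is constant almost everywhere in $P\setminus K_P$, and Lemma~\ref{lem:alternative} applies after composing with $\Phi_P$. By~\eqref{eq:count}, the cube $P$ is of at least one of the following types.
\begin{enumerate}
\item[(a)] $|P|\osc(r,P)^p\geq c/\#\mathcal P_k$.
\item[(b)] There is a cube $Q$ with $\tau Q\subset P\setminus K_P$ and $|Q|\Lambda(Q)^p\geq ct_k^{n(p+1)}/\#\mathcal P_k$.
\item[(c)] There is a cube $Q$ with $\tau Q\subset Z_P$ and $|Q|\Lambda(Q)^p\geq c/\#\mathcal P_k$.
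\end{enumerate}

By the choice of $\varepsilon$, at most a quarter of the cubes in $\mathcal P_k$ are of type (a). Let $\beta_k$ be the proportion of cubes of type (b). The sets $P\setminus K_P$ do not overlap, even for cubes $P$ of different generations. Therefore
\[
c\sum_{k\geq k_0}\beta_kt_k^{n(p+1)}\leq B .
\]
By~\eqref{eq:t}, it follows that $\beta_k\leq\frac14$ for infinitely many $k$.

Let $H$ be a positive integer. Choose $k_0\leq k_1<\dots<k_H$ such that $\beta_{k_i}\leq\frac14$ and $t_{k_i}\leq1/(32H)$ for $i=1,\dots,H$. Let $Y_i$ be the union of the sets $Z_P$, $P\in\mathcal P_{k_i}$. Since $Z$ is a union of $\rho_{k_i}$-grid cubes, every cube of a later generation either lies in $Y_i$ or does not overlap it. By~\eqref{eq:K}, in each later generation the proportion of cubes lying in $Y_i$ is at most $8t_{k_i}\leq1/(4H)$.

Consequently, for each $i$, at least a quarter of the cubes $P\in\mathcal P_{k_i}$ are of type (c) and do not overlap $Y_1\cup\dots\cup Y_{i-1}$. For each of them, pick a cube $Q$ as in (c). We have $\tau Q\subset P\cap Y_i$, so no two of the cubes $\tau Q$ obtained for $i=1,\dots,H$ overlap. Hence
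\[
B\geq\frac{cH}4 .
\]
Since $H$ is arbitrary, this is a contradiction.
\end{proof}

Theorem~\ref{thm:line} and Theorem~\ref{thm:fail} together determine when the Coifman--Rochberg theorem holds for the John--Nirenberg space.

\begin{corollary}
Let $1<p<\infty$, and let $\Omega$ be $\R^n$ or the interior of a cube in $\R^n$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $JN_p(\Omega)=LJN_p(\Omega)-LJN_p(\Omega)$.
\item[(ii)] $LJN_p(\Omega)-LJN_p(\Omega)$ is dense in $JN_p(\Omega)$.
\item[(iii)] $n=1$.
\end{enumerate}
\end{corollary}

\end{document}
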